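\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}
\newcommand\Hu{H_{\uparrow}}
\newcommand\Hd{H_{\downarrow}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Fully nonlinear equations without ellipticity]
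{On the existence of $W^{2}_{p}$ solutions for fully nonlinear
equations without ellipticity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for $H(v,Dv,D^{2}v,x)=0$ has a
strong solution in $W^{2}_{p}$ when $H$ is merely continuous in
$(v,Dv,D^{2}v)$ and measurable in $x$. No ellipticity of $H$, even
degenerate, is assumed. We only ask that $H$ have the sign of an
operator $F(D^{2}v,x)$, satisfying Krylov's relaxed convexity and
mean oscillation condition, wherever $|F|$ exceeds a small multiple of
$|D^{2}v|$ plus lower-order terms. This removes the ellipticity
hypothesis from Krylov's existence theorem for $p>d$. We also treat
$p<d$ and drift in $L_{d}$. Both results follow from a general theorem
by which a priori estimates imply existence, valid for every $p$ for
which the Aleksandrov estimate holds. The proof combines the maximum
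principle with convex integration.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the Dirichlet problem for the equation
\begin{equation}\label{main}
H[v](x):=H(v(x),Dv(x),D^{2}v(x),x)=0
\end{equation}
in a bounded domain $\Omega\subset\bR^{d}$. The function $H(u,x)$
depends on $x\in\Omega$ and on $u=(u',u'')$, where
$u'=(u'_{0},\dots,u'_{d})\in\bR^{d+1}$ and $u''$ lies in the space
$\bS$ of symmetric $d\times d$ matrices. Solutions have generalized
second derivatives in $L_{p}$ and satisfy \eqref{main} almost
everywhere. As an illustration, let $d=3$, $\Omega\in C^{2}$, $p>3$,
and $a,f\in L_{p}(\Omega)$. Our first theorem shows that each of the
equations
\begin{equation}\label{examples}
\Delta v+a(x)\sin(\det D^{2}v)=f(x),\qquad
(\Delta v)^{5}-\det D^{2}v=f(x)
\end{equation}
is solvable in $W^{2}_{p}(\Omega)$ for all boundary data from
$W^{2}_{p}(\Omega)$. These equations are not elliptic. For instance,
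the linearization of the second one at
$D^{2}v=\operatorname{diag}(1,1,-2)$ is hyperbolic.

Krylov \cite{Kr17} obtained a $W^{2}_{p}$ estimate for \eqref{main}
whose statement does not require $H$ to be elliptic. He proved
existence for uniformly elliptic $H$, and he warned that an a priori
estimate need not yield solvability. We show that continuity of $H$
can take the place of ellipticity.

Write $|u''|=(\tr (u'')^{2})^{1/2}$,
$[u']=|(u'_{1},\dots,u'_{d})|$, and $t^{\pm}=\max(\pm t,0)$. Matrices
are ordered as quadratic forms, and $X<M$ means that $M-X$ is positive
definite. Fix $\delta\in(0,1)$ and put
$$
\bS_{\delta}=\{a\in\bS:\delta I\le a\le\delta^{-1}I\},\quad
\cM^{+}(M)=\max_{a\in\bS_{\delta}}\tr aM,\quad
\cM^{-}(M)=\min_{a\in\bS_{\delta}}\tr aM.
$$
A function $\Phi$ on $\bS$ is called {\em $\delta$-elliptic\/} if
$$
\cM^{-}(M-X)\le\Phi(M)-\Phi(X)\le\cM^{+}(M-X)\quad
\text{for all }M,X\in\bS.
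$$
Equivalently, $\Phi$ is Lipschitz with gradient in $\bS_{\delta}$.
A {\em Carath\'eodory\/} function is measurable in $x$ and continuous
in the other variables. Conditions involving $x$ need only hold for
almost all $x$. Finally, fix constants $K_{0},K_{F}\ge0$ and
nonnegative measurable functions $b,\bar G$ on $\Omega$.

The next two assumptions contain a parameter $\theta>0$. The first
one is taken from \cite{Kr17}.

\begin{assumption}\label{asF}
The function $F(u'',x)$ is measurable in $x$, Lipschitz in $u''$ with
constant $K_{F}$, and $F(0,x)=0$. There are $R_{0}\in(0,1]$ and
$t_{0}\ge0$ with the following property. For all $z\in\Omega$ and
$r\in(0,R_{0}]$ there is a convex $\delta$-elliptic function
$\bar F=\bar F_{z,r}$ on $\bS$ such that $\bar F(0)=0$ and, whenever
$|u''|=1$,
\begin{equation}\label{vmo}
\int_{B_{r}(z)\cap\Omega}\sup_{t>t_{0}}t^{-1}
|F(tu'',x)-\bar F(tu'')|\,dx\le\theta|B_{r}(z)\cap\Omega|.
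\end{equation}
\end{assumption}

\begin{assumption}\label{asH}
The function $H$ is Carath\'eodory, and
\begin{align*}
H(u,x)\ge0\quad&\text{if}\quad
F(u'',x)>\theta|u''|+b(x)[u']+K_{0}(u'_{0})^{+}+\bar G(x),\\
H(u,x)\le0\quad&\text{if}\quad
-F(u'',x)>\theta|u''|+b(x)[u']+K_{0}(u'_{0})^{-}+\bar G(x).
\end{align*}
\end{assumption}

Our main result is the following.

\begin{theorem}\label{th1}
Let $p\in(d,\infty)$, $\Omega\in C^{2}$, $b\equiv K_{0}$, and
$\bar G\in L_{p}(\Omega)$. There is
$\theta=\theta(d,p,\delta,\Omega)>0$ such that, if Assumptions
\ref{asF} and \ref{asH} hold with this $\theta$, then for every
$g\in W^{2}_{p}(\Omega)$ equation \eqref{main} has a solution
$v\in W^{2}_{p}(\Omega)$ with $v=g$ on $\partial\Omega$ and
\begin{equation}\label{est}
\|v\|_{W^{2}_{p}(\Omega)}\le
N\big(\|\bar G\|_{L_{p}(\Omega)}+\|g\|_{W^{2}_{p}(\Omega)}+t_{0}\big).
\end{equation}
Here $N$ depends only on $d,p,\delta,K_{0},K_{F},R_{0}$, and $\Omega$.
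\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{Kr17} deals with $H=F+G$, where $F$ satisfies
Assumption \ref{asF} and $|G|\le\hat\theta|u''|+K_{0}|u'|+\bar G$ with
a small $\hat\theta$. It also requires that $H$ be nonincreasing in
$u'_{0}$, be $\delta$-elliptic in $u''$, and have a modulus of
continuity in $u'$ independent of $(u'',x)$. The bound on $G$ and the
monotonicity in $u'_{0}$ already give the inequalities in Assumption
\ref{asH}. Thus, up to the values of the small constants, Theorem
\ref{th1} contains that theorem and replaces its last two hypotheses
by plain continuity. It also puts no restriction on the size of $H$.

For the equations \eqref{examples} take $F=\tr u''$ and, respectively,
$\bar G=|a|+|f|$ and $\bar G=|f|^{1/5}+\theta^{-3/2}$.
\end{remark}

There is a counterpart for $p<d$ and unbounded $b$. Set
$$
\cW=W^{2}_{p,\loc}(\Omega)\cap C(\bar\Omega).
$$

\begin{theorem}\label{th2}
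Let $d\ge2$, let $\Omega$ satisfy the uniform exterior ball condition,
and let $b\in L_{d}(\Omega)$. There is
$d_{0}=d_{0}(d,\delta,\|b\|_{L_{d}(\Omega)})\in(d/2,d)$ and, for each
$p\in(d_{0},d)$, there is
$\theta=\theta(d,p,\delta,\|b\|_{L_{d}(\Omega)})>0$ with the following
property. If Assumptions \ref{asF} and \ref{asH} hold with this
$\theta$ and $\bar G\in L_{p}(\Omega)$, then for every
$g\in C(\partial\Omega)$ equation \eqref{main} has a solution
$v\in\cW$ with $v=g$ on $\partial\Omega$.
\end{theorem}

For $\delta$-elliptic $H$ this is due to Krylov \cite{Kr20}. He also
lets $F$ depend on $u'_{0}$, which we do not, and our $d_{0}$ is his
$d_{0}$ for the ellipticity constant $\delta/2$.

\begin{remark}
What remains of the hypotheses on $H$ is needed already for $d=1$.
Take zero boundary data and let $\sign0=1$. The equation
$D^{2}v+\sign D^{2}v=0$ has no solutions, so continuity in $u''$
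cannot be dropped. The equation $D^{2}v=\sign v$ has none either,
since multiplying by $v$ and integrating gives $v=0$. So continuity in
$u'$ cannot be dropped. The equation $D^{2}v+v=1$ on $(0,\pi)$ shows
that $(u'_{0})^{\pm}$ cannot be replaced with $|u'_{0}|$.

Nor should one expect uniqueness or classical solutions. The equation
$(D^{2}v)^{3}-3D^{2}v=x$ on $(-3,3)$ has infinitely many solutions
with zero boundary data, and none of them is of class $C^{2}$.
\end{remark}

The $W^{2}_{p}$ theory of fully nonlinear elliptic equations starts
with Caffarelli's interior estimates \cite{Caf89,CC95}. Escauriaza
\cite{Es93} extended them to $p>d-\varepsilon$, and Winter \cite{Wi09}
proved global estimates and solvability. Equations with VMO dependence
on $x$ were solved in \cite{DKL}, and the convexity assumption was
relaxed in \cite{Kr13,Kr17}; see also the book \cite{Kr18}. Later work
covers weighted spaces \cite{DK19} and singular drifts
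\cite{Kr20,Kr21}. Another line of research imposes convexity or
regularity only on the recession operator; see \cite{PT16} and the
recent paper \cite{DHL}. In all existence theorems of these works $H$
is uniformly elliptic.

Without ellipticity we know of two kinds of results. Set-valued
analysis handles equations that involve the second derivatives only
through one linear operator, such as $\psi(-\Delta v)=\varphi(x,v)$;
see Marano \cite{Ma96} and Cubiotti \cite{Cu22}. The Baire category
method of Dacorogna and Marcellini \cite{DM97} handles equations that
are coercive in a rank-one direction. There both $v$ and $Dv$ are
prescribed on the boundary, and the boundary function has to be a
subsolution. Neither approach covers a general $H$, which may be
elliptic for some values of its arguments and not for others.

Theorems \ref{th1} and \ref{th2} follow from our third result, in
which convexity plays no role.

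\begin{assumption}\label{asABP}
We have $\max(1,d/2)<p<\infty$. For every bounded domain $D$ there is
a constant $N$ such that all
$w\in W^{2}_{p,\loc}(D)\cap C(\bar D)$ satisfy
\begin{equation}\label{abp}
\sup_{D}w\le\sup_{\partial D}w+N\|(\cM^{+}[w])^{-}\|_{L_{p}(D)}.
\end{equation}
\end{assumption}

Estimate \eqref{abp} holds for $p\ge d$ by the Aleksandrov maximum
principle, and for $p>d-\varepsilon(d,\delta)$ by \cite{FS84}. The
exact threshold has recently been found by Chen, Trudinger, and Wang
\cite{CTW}.

\begin{assumption}\label{asB}
We are given $g\in C(\partial\Omega)$ and Carath\'eodory functions
$F_{0}(u'',x)$ and $F_{\pm}(u,x)$, $\delta$-elliptic in $u''$, such
that $F_{0}(0,x)=0$ and $F_{-}\le F_{0}\le F_{+}$. Furthermore:

(i) For every bounded measurable $f$, the equation $F_{0}[v]=f$ has a
solution $v\in\cW$ with $v=g$ on $\partial\Omega$.

(ii) For every $\lambda\ge0$, the set
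$$
\cB_{\lambda}=\{v\in\cW:\ v=g\text{ on }\partial\Omega,\quad
F_{-}[v]\le\lambda,\quad F_{+}[v]\ge-\lambda\}
$$
is precompact in $C(\bar\Omega)$. For every open
$\Omega'\Subset\Omega$ it is bounded in $W^{2}_{p}(\Omega')$, and the
functions $|F_{\pm}(v,Dv,0,\cdot)|^{p}$, $v\in\cB_{\lambda}$, are
uniformly integrable over $\Omega'$.
\end{assumption}

\begin{theorem}\label{th3}
Let Assumptions \ref{asABP} and \ref{asB} hold. Let $H$ be any
Carath\'eodory function such that $H\ge0$ where $F_{-}>0$ and $H\le0$
where $F_{+}<0$. Then \eqref{main} has a solution $v\in\cB_{0}$.
\end{theorem}

We do not know whether Assumption \ref{asABP} can be omitted here. The
following consequences involve neither convexity nor any regularity
in $x$. In (ii), $\cP\ge\cM^{+}$ is the convex, positively
homogeneous, uniformly elliptic function on $\bS$ that is constructed
from $d$ and $\delta$ in \cite{Kr17} and denoted there by $P$.

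\begin{corollary}\label{cor}
Let $\Omega\in C^{2}$ and let $H$ be a Carath\'eodory function with
\begin{equation}\label{pucci}
\begin{split}
H(u,x)&\ge\cM^{-}(u'')-K_{0}[u']-K_{0}(u'_{0})^{+}-\bar G(x),\\
H(u,x)&\le\cM^{+}(u'')+K_{0}[u']+K_{0}(u'_{0})^{-}+\bar G(x).
\end{split}
\end{equation}

{\rm(i)} If $d=2$, $\bar G\in L_{2}(\Omega)$, and
$g\in W^{2}_{2}(\Omega)$, then \eqref{main} has a solution
$v\in W^{2}_{2}(\Omega)$ with $v=g$ on $\partial\Omega$.

{\rm(ii)} If $\bar G$ is constant, $g\in C^{1,1}(\bR^{d})$, $K\ge0$,
and $p>d$, then the equation
\begin{equation}\label{cutoff}
\max(H[v],\cP[v]-K)=0
\end{equation}
has a solution $v\in W^{2}_{p}(\Omega)$ with $v=g$ on $\partial\Omega$
and $\dist(\cdot,\partial\Omega)|D^{2}v|$ bounded.
\end{corollary}

For $C^{2}$ domains, assertion (ii) frees the ``cut-off'' Theorem 1.4
of \cite{Kr17} from its ellipticity hypothesis.

Let us describe the proof of Theorem \ref{th3}. From $H$ we build a
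family of degenerate elliptic equations, all of which are solvable.
At almost every point, the Hessian of a solution is either a zero of
$H$ or the center of a rank-one segment along which it is free to
oscillate. In convex integration (see \cite{DM97,Ki03,MS03}) one would
now add a small oscillating function to the solution. This is not
possible here. The set where oscillation is allowed is only
measurable, and on its complement the equation may be elliptic and
tolerate no error. Moreover, solutions need not be unique or stable.

We therefore put the oscillations into the equation. They are switched
on only where the second differences of the unknown function nearly
satisfy the previous equation. We show that {\em all\/} solutions of
the new equation are close to solutions of the previous one, and that
they do oscillate. Then we maximize a uniformly convex norm of the
Hessian, a familiar device in convex integration (cf.\ \cite{DS09}).

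The paper has the following structure. Section \ref{sec2} contains the
lemma used for every passage to the limit. The auxiliary equations are
introduced and solved in Section \ref{sec3}, and the oscillations are
constructed in Section \ref{sec4}. We prove Theorem \ref{th3} in
Section \ref{sec5} and deduce the other results in Section \ref{sec6}.
Section \ref{sec7} is an appendix with three standard facts.

\section{Passage to the limit}\label{sec2}

The assumptions of Theorem \ref{th3} are in force in Sections
\ref{sec2}--\ref{sec5}. We write $(f)_{\Gamma}$ for the average of $f$
over $\Gamma$, and $w'=(w,Dw)$. The letter $l$ always denotes a unit
vector. For $x$ in
$\Omega^{h}=\{x\in\Omega:\dist(x,\partial\Omega)>h\}$ put
\begin{gather*}
\Delta_{h,l}w(x)=h^{-2}\big(w(x+hl)-2w(x)+w(x-hl)\big),\\
\partial_{h}w(x)=\Big(w(x),\frac{w(x+he_{1})-w(x)}{h},\dots,
\frac{w(x+he_{d})-w(x)}{h}\Big).
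\end{gather*}
Quantities defined only on $\Omega^{h}$ are extended by zero. Since
$p>d/2$, the embedding theorem and Poincar\'e's inequality give
\begin{equation}\label{morrey}
\max_{l}|\Delta_{h,l}w(x)|^{p}\le N(|D^{2}w|^{p})_{B_{h}(x)}.
\end{equation}

\begin{lemma}\label{key}
Let $h_{n}\to0$. Let $z_{n}$ be bounded in $W^{2}_{p,\loc}(\Omega)$
and tend to zero uniformly. Suppose that $\cM^{-}[z_{n}]\le f_{n}$,
where $f_{n}\to f$ in $L_{p,\loc}(\Omega)$. Put
$m_{n}=\min_{l}\Delta_{h_{n},l}z_{n}$. For $\tau>0$ let $L_{\tau}(x)$
be the set of $M>-\tau I$ such that $(M,m)$ is a limit point of the
sequence $(D^{2}z_{n}(x),m_{n}(x))$ for some $m>-\tau$.

{\rm(i)} For almost every $x$, all the sets $L_{\tau}(x)$ are nonempty.

{\rm(ii)} Let $E\subset\Omega$ be measurable. Suppose that for almost
every $x\in E$ there are $\tau>0$ and a nondecreasing function $\Phi$
on $\bS$, differentiable at $0$, such that
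$$
\Phi(0)=0,\qquad D\Phi(0)>0,\qquad \Phi\le0\ \text{ on }L_{\tau}(x).
$$
Then $D^{2}z_{n}\to0$ and $m_{n}^{-}\to0$ in measure on $E$.
\end{lemma}

\begin{proof}
Passing to a subsequence makes the sets $L_{\tau}(x)$ smaller, and
convergence in measure can be checked along subsequences. By
\eqref{morrey} the pairs $(D^{2}z_{n},m_{n})$ are bounded in
$L_{p,\loc}$. So we may assume that they generate a Young measure
$\nu_{x}$ on $\bS\times\bR$ (Section \ref{sec7}, (A)). For $P\ge0$ put
$$
A_{P}=\{(M,m):M\ge-P,\ m\ge-|P|\}.
$$
For almost every $x$, the support of $\nu_{x}$ consists of limit
points of the sequence. Hence
\begin{equation}\label{supp}
M\in L_{\tau}(x)\quad\text{if}\quad
(M,m)\in A_{P}\cap\supp\nu_{x},\quad |P|<\tau.
\end{equation}
We claim that, for almost every $x$ and all $P>0$ with rational
entries,
\begin{equation}\label{jensen}
\int_{A_{P}}\det(P+M)\,\nu_{x}(dM\,dm)\ge\det P.
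\end{equation}
This is a variant of the Jensen inequality for the quasiconvex
function $\det M\cdot 1_{M\ge0}$ of \v Sver\'ak \cite{Sv92}.

{\em Step 1. The claim implies the lemma.} Assertion (i) is immediate
from \eqref{supp} and \eqref{jensen}. For (ii), fix $x\in E$, put
$a=D\Phi(0)$, and take a rational $P>0$ and a number $\kappa>0$. For
all small $t>0$,
\begin{equation}\label{trace}
\tr aM\le\kappa t\quad\text{on}\quad A_{tP}\cap\supp\nu_{x}.
\end{equation}
Indeed, otherwise the segment from $-tP$ to $M$ contains a matrix $X$
with $-tP\le X\le M$ and $\tr aX=\kappa t$. Then $|X|=O(t)$, so that
$\Phi(M)\ge\Phi(X)=\kappa t+o(t)>0$. This contradicts \eqref{supp}.

By \eqref{trace} and the inequality between the arithmetic and
geometric means, on the same set
$\det a\,\det(tP+M)\le t^{d}d^{-d}(\tr aP+\kappa)^{d}$. For rational
$t$, \eqref{jensen} now gives
$$
\nu_{x}(A_{tP})\ge d^{d}\det(aP)\,(\tr aP+\kappa)^{-d}.
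$$
Let $t\downarrow0$, then $\kappa\downarrow0$, and then $P\to a^{-1}$.
We get $\nu_{x}(A_{0})=1$. By \eqref{trace}, $M=0$ on
$A_{0}\cap\supp\nu_{x}$. Thus $\nu_{x}\{M=0,\,m\ge0\}=1$, which proves
(ii).

{\em Step 2. Localization.} Fix $P$ and an integer $R\ge1$. There is
$R'$ such that $M\ge-P$ and $\cM^{-}(M)\le R$ imply $|M|\le R'$. The
function equal to $\det(P+M)$ on $A_{P}\cap\{|M|\le R'\}$ and to zero
elsewhere is bounded and upper semicontinuous. It is therefore the
limit of a decreasing sequence of bounded Lipschitz functions. Let
$\Psi$ be one of them. It suffices to prove that
\begin{equation}\label{goal}
\int\Psi\,d\nu_{x_{0}}\ge\det P
\end{equation}
whenever $x_{0}$ is a Lebesgue point of $x\mapsto\int\Psi\,d\nu_{x}$
and an $L_{p}$-Lebesgue point of $f$ with $f(x_{0})<R$.

Take a small $r>0$ and put
$$
\kappa=r+\big(((f-R)^{+})^{p}\big)^{1/p}_{B_{r}(x_{0})},
$$
so that $\kappa\to0$ as $r\to0$. Below, the constants $N$ do not depend
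on $r$ or $n$, and $n$ is large depending on $r$. Replace $z_{n}$ with
$r^{-2}z_{n}(x_{0}+r\,\cdot)$ and $h_{n}$ with $h_{n}/r$, so that we
work in $B_{1}$. Changing $z_{n}$ by $o(1)$ in $W^{2}_{p}(B_{1})$, we
may assume that $z_{n}\in C^{\infty}(\bar B_{1})$. By \eqref{morrey}
this does not affect the Young measure in $B_{1/2}$. The function
$\tilde f_{n}=(\cM^{-}[z_{n}]-R)^{+}$ is then Lipschitz, and
$\|\tilde f_{n}\|_{L_{p}(B_{1})}\le N\kappa$.

{\em Step 3. A corrector.} As in \cite{CCKS}, we remove
$\tilde f_{n}$ by solving an extremal equation. Let
$\varphi_{n}\in C^{2}(B_{1})\cap C(\bar B_{1})$ satisfy
$\cM^{+}[\varphi_{n}]=-\tilde f_{n}$ and vanish on $\partial B_{1}$
(see \cite{CC95}). By \eqref{abp}, $0\le\varphi_{n}\le N\kappa$. Since
$\cM^{+}(M)\ge\tr M+(1-\delta)|M|$, we have
$(1-\delta)|D^{2}\varphi_{n}|\le-\Delta\varphi_{n}$. Integration
against a cut-off function gives
\begin{equation}\label{phi1}
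\int_{B_{3/4}}|D^{2}\varphi_{n}|\,dx\le N\kappa.
\end{equation}

Next let $x\in B_{1/2}$, $h=h_{n}$, and $B=B_{2h}(x)$. Choose an affine
function $\ell$ with
$(|\varphi_{n}-\ell|)_{B}\le Nh^{2}(|D^{2}\varphi_{n}|)_{B}$. Let
$\phi$ solve $\cM^{+}[\phi]=0$ in $B$ with $\phi=\varphi_{n}-\ell$ on
$\partial B$. By \eqref{abp} and scaling,
$|\varphi_{n}-\ell-\phi|\le Nh^{2}(\tilde f_{n}^{\,p})_{B}^{1/p}$ in
$B$. By the local maximum principle \cite[Theorem 9.20]{GT},
$|\phi|\le N(|\phi|)_{B}$ in $B_{h}(x)$. Hence
$$
\max_{l}|\Delta_{h,l}\varphi_{n}(x)|\le
N(|D^{2}\varphi_{n}|)_{B}+N(\tilde f_{n}^{\,p})_{B}^{1/p}.
$$
Integrating in $x$ and using \eqref{phi1}, we obtain
\begin{equation}\label{phi2}
\int_{B_{1/2}}\max_{l}|\Delta_{h_{n},l}\varphi_{n}|\,dx\le N\kappa.
\end{equation}

{\em Step 4. The contact set.} The function $y_{n}=z_{n}+\varphi_{n}$
satisfies $|y_{n}|\le N\kappa$ and $\cM^{-}[y_{n}]\le R$. There is
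$N_{1}$ such that, for $|\xi|<1/2-N_{1}\sqrt\kappa$, the minimum of
$$
y_{n}(x)+\tfrac12\langle P(x-\xi),x-\xi\rangle
$$
over $\bar B_{1}$ is attained at a point $x\in B_{1/2}$. At this point
$\xi=x+P^{-1}Dy_{n}(x)$, the pair
$(D^{2}y_{n},\min_{l}\Delta_{h_{n},l}y_{n})$ belongs to $A_{P}$, and
$|D^{2}y_{n}|\le R'$. The area formula, \eqref{phi1}, and \eqref{phi2}
yield
\begin{align*}
|B_{1/2-N_{1}\sqrt\kappa}|\det P
&\le\int_{B_{1/2}}\Psi\big(D^{2}y_{n},
\min_{l}\Delta_{h_{n},l}y_{n}\big)\,dx\\
&\le\int_{B_{1/2}}\Psi(D^{2}z_{n},m_{n})\,dx+N\kappa.
\end{align*}
Letting $n\to\infty$ and then $r\to0$, we get \eqref{goal}.
\end{proof}

\begin{remark}\label{use}
Let $v_{n}\in\cB_{\lambda}$ converge uniformly to $v$, and let
$h_{n}\to0$. Then $v\in\cW$, and $D^{2}v_{n}\to D^{2}v$ weakly in
$L_{p,\loc}$. Also
\begin{equation}\label{conv}
v_{n}'\to v',\qquad\partial_{h_{n}}v_{n}\to v',\qquad
\max_{l}|\Delta_{h_{n},l}v-\langle D^{2}v\,l,l\rangle|\to0
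\end{equation}
in $L_{p,\loc}$, the last relation by \eqref{morrey} and density. We
always pass to a subsequence along which \eqref{conv} holds almost
everywhere. Furthermore,
$$
\cM^{-}[v_{n}]\le\lambda-F_{-}(v_{n}',0,\cdot),\qquad
\cM^{-}[-v_{n}]\le\lambda+F_{+}(v_{n}',0,\cdot),
$$
and the right-hand sides converge in $L_{p,\loc}$ by Vitali's theorem.
It follows that Lemma \ref{key} applies to both sequences
$\pm(v_{n}-v-\psi_{n})$, provided that
$\psi_{n}\in C_{0}^{\infty}(\Omega)$ tend to zero uniformly and have
uniformly bounded Hessians.
\end{remark}

\section{Auxiliary degenerate elliptic equations}\label{sec3}

Replacing $H$ with $H+(F_{-})^{+}-(F_{+})^{-}$ creates no new zeros.
So we may assume that
\begin{equation}\label{strict}
H>0\ \text{ where }F_{-}>0,\qquad H<0\ \text{ where }F_{+}<0.
\end{equation}
Let $k(X)=(\det X)^{2}$ if $X>0$, and $k(X)=0$ otherwise. This is a
nondecreasing $C^{1}$ function on $\bS$, and $Dk(X)>0$ for $X>0$.
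Define
\begin{align*}
\Hu(u,x)&=\int_{\bS}\min\big(H^{+}(u',X,x),1\big)\,k(u''-X)\,
e^{-|X|^{2}}\,dX,\\
\Hd(u,x)&=\int_{\bS}\min\big(H^{-}(u',X,x),1\big)\,k(X-u'')\,
e^{-|X|^{2}}\,dX.
\end{align*}
These are nonnegative Carath\'eodory functions of class $C^{1}$ in
$u''$. The function $\Hu$ is nondecreasing in $u''$. It is positive if
and only if $H(u',X,x)>0$ for some $X<u''$, and then $D_{u''}\Hu>0$.
Similarly, $\Hd$ is nonincreasing in $u''$. It is positive if and only
if $H(u',X,x)<0$ for some $X>u''$, and then $D_{u''}\Hd<0$. In
particular, by continuity,
\begin{equation}\label{signs}
\Hu>0\ \text{ where }H>0,\qquad\Hd>0\ \text{ where }H<0.
\end{equation}

We measure the failure of \eqref{main} by
$$
\varrho(u,x)=\min\big(1,\dist(u,\{H(\cdot,x)=0\})\big).
$$
This function is Lipschitz in $u$. It is measurable in $x$ because, for
$r<1$, the inequality $\varrho(u,x)>r$ means that
$\inf_{|\tilde u-u|\le r}|H(\tilde u,x)|>0$.

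\begin{lemma}\label{segment}
Suppose that $\Hu>0$, $\Hd>0$, and $\varrho\ge\varepsilon>0$ at
$(u',M,x)$. Then there is a unit vector $l$ such that $\Hu>0$ and
$\Hd>0$ at $(u',M+sll^{*},x)$ for $|s|\le\varepsilon/(2\sqrt d)$.
\end{lemma}

\begin{proof}
We omit $u'$ and $x$. By symmetry, let $H(M)<0$. Then $H<0$, and hence
$\Hd>0$, in the open ball of radius $\varepsilon$ about $M$. There is
$X<M$ with $H(X)>0$, and necessarily $|M-X|\ge\varepsilon$. The largest
eigenvalue of $M-X$ is thus at least $\varepsilon/\sqrt d$. Let $l$ be
a corresponding eigenvector. For the indicated $s$ we have
$M+sll^{*}>X$, so that $\Hu(M+sll^{*})>0$.
\end{proof}

A function $\cH(w,u,x)$, where $w\in C(\bar\Omega)$, is called
{\em admissible\/} if
\begin{equation}\label{adm}
\cH(w,u,x)=e^{q(w,u,x)}\Hu(u,x)-e^{-q(w,u,x)}\Hd(u,x).
\end{equation}
Here $q$ is measurable in $x$, continuous in $(w,u)$, and
differentiable and nondecreasing in $u''$. For example, one can take
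$q=0$. An admissible $\cH$ has the same regularity and monotonicity
as $q$, and the following properties.

(a) If $\cH>0$, then $\Hu>0$. If $\cH<0$, then $\Hd>0$.

(b) If $\cH=0$, then either $\Hu=\Hd=H=0$, or else $\Hu>0$, $\Hd>0$,
and $D_{u''}\cH>0$.

(c) We have $\cH>0$ where $F_{-}>0$, and $\cH<0$ where $F_{+}<0$.

\noindent
In (b) we used \eqref{signs}. For (c), note that $F_{-}(u,x)>0$ implies
$H(u',X,x)>0$ for all $X\ge u''$, so that $\Hd=0<\Hu$. The other case
is symmetric.

Set $\cH[v](x)=\cH(v,v'(x),D^{2}v(x),x)$ and
$$
S(\cH)=\{v\in\cW:\ v=g\text{ on }\partial\Omega,\quad\cH[v]=0
\text{ a.e.}\}.
$$
By (c), $S(\cH)\subset\cB_{0}$.

\begin{lemma}\label{solve}
If $\cH$ is admissible, then $S(\cH)$ is a nonempty compact subset of
$C(\bar\Omega)$.
\end{lemma}

\begin{proof}
{\em Step 1.} Suppose that $v_{n}\in\cB_{0}$, $v_{n}\to v$ uniformly,
and $\cH[v_{n}]\to0$ in measure. We show that $v\in S(\cH)$. We may
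assume that $\cH[v_{n}]\to0$ almost everywhere. Apply Lemma
\ref{key}(i) to $z_{n}=v_{n}-v$. For almost every $x$ and every
$\tau>0$ there is $M\in L_{\tau}(x)$, and
$$
\cH(v,v'(x),D^{2}v(x)-\tau I,x)\le\cH(v,v'(x),D^{2}v(x)+M,x)=0.
$$
Hence $\cH[v]\le0$. Using $-z_{n}$ we get $\cH[v]\ge0$. In particular,
$S(\cH)$ is compact.

{\em Step 2.} We use a monotone approximation in the spirit of
\cite{BS91}. For $w\in\cW$ and $x\in\Omega^{h}$ define
\begin{gather*}
t_{h}(X,w,x)=\max_{l}\big(\Delta_{h,l}w(x)-\langle Xl,l\rangle\big),\\
\cH^{h}[w](x)=\min_{|X|\le1/h}
\arctan\cH\big(w,w'(x),X+t_{h}(X,w,x)I,x\big).
\end{gather*}
Let $Tf$ be the solution from Assumption \ref{asB}(i). By \eqref{abp}
it is unique, and $T$ is continuous from the $L_{p}$ norm to the
uniform norm.

Fix $\lambda>0$. The map $f\mapsto-\lambda\cH^{h}[Tf]$ sends the closed
convex set $\{|f|\le2\lambda\}\subset L_{p}(\Omega)$ into itself, and
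$T$ sends this set into $\cB_{2\lambda}$. On the compact closure of
$\cB_{2\lambda}$, uniform convergence implies convergence of the
gradients in measure. So $w\mapsto\cH^{h}[w]$ is continuous from that
closure to $L_{p}(\Omega)$. By Schauder's theorem there is
$v_{h}\in\cB_{2\lambda}$ with
\begin{equation}\label{scheme}
F_{0}[v_{h}]+\lambda\cH^{h}[v_{h}]=0.
\end{equation}

Choose $h_{n}\to0$ such that $v_{n}:=v_{h_{n}}$ converge uniformly to
some $v$. Apply Lemma \ref{key}(i) to $v_{n}-v$. Take a typical point
$x$ and $\tau>0$, and put $V=D^{2}v(x)$. For infinitely many $n$,
$$
D^{2}v_{n}(x)\ge V-\tau I,\qquad
\Delta_{h_{n},l}v_{n}(x)\ge\langle Vl,l\rangle-\tau\quad
\text{for all }l.
$$
For these $n$ we have $X+t_{h_{n}}(X,v_{n},x)I\ge V-\tau I$ for every
$X$. So \eqref{scheme} gives in the limit
$$
F_{0}(V-\tau I,x)+\lambda\arctan\cH(v,v'(x),V-\tau I,x)\le0.
$$
Now apply Lemma \ref{key}(i) to $v-v_{n}$. For infinitely many $n$ we
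get $D^{2}v_{n}(x)\le V+\tau I$ and $t_{h_{n}}(V,v_{n},x)\le\tau$.
Taking $X=V$ in the definition of $\cH^{h_{n}}$, we obtain the opposite
inequality with $V+\tau I$ in place of $V-\tau I$. Thus
\begin{equation}\label{penal}
F_{0}[v]+\lambda\arctan\cH[v]=0.
\end{equation}

{\em Step 3.} Denote this solution by $v^{\lambda}$. By (c), both terms
in \eqref{penal} would be positive where $F_{-}[v^{\lambda}]>0$, and
negative where $F_{+}[v^{\lambda}]<0$. Hence $v^{\lambda}\in\cB_{0}$.
Therefore $F_{0}[v^{\lambda}]$ is bounded in $L_{p,\loc}$, and
$\cH[v^{\lambda}]\to0$ in measure as $\lambda\to\infty$. By Step 1, any
limit point of $v^{\lambda}$ as $\lambda\to\infty$ belongs to $S(\cH)$.
\end{proof}

\section{Forcing the solutions to oscillate}\label{sec4}

Let $\cK$ be the closure of $\cB_{0}$ in $C(\bar\Omega)$. It is compact,
and it is bounded in $W^{2}_{p,\loc}(\Omega)$. The next lemma is the
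main step of the proof.

\begin{lemma}\label{osc}
Let $\cH$ be admissible, let $\varepsilon\in(0,1)$, and let
$\Omega'\Subset\Omega$ be open with
$|\Omega\setminus\Omega'|<\varepsilon/2$. There is a sequence of
admissible functions $\cH_{n}$ with the following property. If, for $n$
running through a subsequence, $v_{n}\in S(\cH_{n})$ and $v_{n}\to v$
uniformly, then $v\in S(\cH)$ and
\begin{equation}\label{gain}
\liminf_{n\to\infty}\int_{\Omega'}|D^{2}v_{n}-D^{2}v|\,dx\ge
\frac{\varepsilon}{16\sqrt d}
\big(|\{\varrho[v]\ge\varepsilon\}|-\varepsilon\big).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1. A finite family of model points.} Choose $R$ such that
$$
|\{x\in\Omega':|w'(x)|+|D^{2}w(x)|>R\}|<\varepsilon/2\quad
\text{for all }w\in\cK.
$$
By Section \ref{sec7}, (B), there is a compact $C\subset\Omega'$ with
$|\Omega\setminus C|<\varepsilon/2$ such that $\cH,\Hu,\Hd$, and
$\varrho$ are continuous on $Z=\cK\times\bR^{d+1}\times\bS\times C$.
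For points $y=(w,\xi,M,x)$ of $Z$ we use the distance
$$
\mathrm d(y,y_{0})=\sup_{\Omega}|w-w_{0}|+|\xi-\xi_{0}|
+\max_{l}|\langle(M-M_{0})l,l\rangle|+|x-x_{0}|.
$$
The set
$$
Y=\{y\in Z:\ \cH(y)=0,\quad\varrho(\xi,M,x)\ge\varepsilon,\quad
|\xi|+|M|\le R\}
$$
is compact. By (b), on $Y$ we have $\Hu>0$, $\Hd>0$, and
$D_{u''}\cH>0$.

Put $\sigma=\varepsilon/(2\sqrt d)$. For
$y_{0}=(w_{0},\xi_{0},M_{0},x_{0})\in Y$ take $l_{0}$ from Lemma
\ref{segment}, and let
$\Sigma_{0}=\{sl_{0}l_{0}^{*}:|s|\le\sigma\}$. There are
$0<\eta_{0}\le r_{0}$ such that the following holds for all
$(w,\xi,M,x)\in Z$ with
$\sup|w-w_{0}|+|\xi-\xi_{0}|+|x-x_{0}|\le\eta_{0}$.

\smallskip
($\alpha$) If $\dist(M,M_{0}+\Sigma_{0})\le3r_{0}$, then
$\Hu(\xi,M,x)>0$ and $\Hd(\xi,M,x)>0$.

($\beta$) If $M\le M_{0}+2\eta_{0}I$ and $\cH(w,\xi,M,x)\ge0$, then
$|M-M_{0}|\le r_{0}$. The same is true if $M\ge M_{0}-2\eta_{0}I$ and
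$\cH(w,\xi,M,x)\le0$.
\smallskip

Indeed, ($\alpha$) holds for small $r_{0}$ by continuity. Fix such an
$r_{0}$ and suppose that the first statement in ($\beta$) fails for
arbitrarily small $\eta_{0}$. Moving $M$ along the segment toward
$M_{0}+2\eta_{0}I$ does not decrease $\cH$, so we may assume that
$|M-M_{0}|=r_{0}$. In the limit we find $M\le M_{0}$, $M\ne M_{0}$,
with $\cH(w_{0},\xi_{0},M,x_{0})\ge0$. This is impossible, since
$\cH(w_{0},\xi_{0},\cdot,x_{0})$ is nondecreasing, vanishes at $M_{0}$,
and has positive definite gradient there. The second statement is
symmetric.

Choose $y_{1},\dots,y_{J}\in Y$, with the corresponding
$l_{j},\Sigma_{j},r_{j},\eta_{j}$, such that the balls
$\{\mathrm d(y,y_{j})<\eta_{j}/2\}$ cover $Y$. If $Y$ is empty, we skip
the construction in Step 2 and take $\psi_{n}=0$ in \eqref{qn}.

{\em Step 2. Construction of $\cH_{n}$.} Cut the cube $(0,1)^{d}$ into
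$2J$ slabs $\Pi_{i}$ of equal volume. There are
$\phi_{ij}\in C_{0}^{\infty}(\Pi_{i})$, $i\le2J$, $j\le J$, such that
\begin{equation}\label{waves}
\dist(D^{2}\phi_{ij},\Sigma_{j})\le r_{j},\qquad
(|D^{2}\phi_{ij}|)_{\Pi_{i}}\ge\sigma/4.
\end{equation}
Indeed, take
$\phi_{ij}(x)=\sigma t^{-2}\chi_{i}(x)\cos(t\langle l_{j},x\rangle)$
with $t$ large, where $\chi_{i}\in C_{0}^{\infty}(\Pi_{i})$,
$0\le\chi_{i}\le1$, and $(\chi_{i})_{\Pi_{i}}\ge1/2$.

For $\omega=(\omega_{1},\dots,\omega_{J})\in\bR^{J}$ define
\begin{gather*}
s_{i}=\frac12+\frac{2i-1}{8J},\\
a_{ij}(\omega)=\Big(\min\Big\{1,\ 8J(s_{i}-\omega_{j}),\
8J\min_{k<j}(\omega_{k}-s_{i})\Big\}\Big)^{+},
\end{gather*}
where the last entry is omitted if $j=1$. These functions are
continuous. If $a_{ij}(\omega)>0$, then $j$ is the first index with
$\omega_{j}<s_{i}$. So for each $i$ there is at most one such $j$, and
it satisfies $\omega_{j}<1$. The $2J$ intervals
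$\{s:|s-s_{i}|<1/(8J)\}$ are disjoint, and hence at least $J$ of them
contain none of the $\omega_{k}$. Therefore
\begin{equation}\label{half}
\text{if }\min_{j}\omega_{j}\le1/2,\text{ then }
\max_{j}a_{ij}(\omega)=1\text{ for at least $J$ values of }i.
\end{equation}

Let $h_{n}=1/n$, with $n$ large. For $w\in C(\bar\Omega)$ and
$x\in\Omega^{h_{n}}$ define $\omega^{n}[w](x)\in\bR^{J}$ by
\begin{multline*}
\eta_{j}\,\omega^{n}_{j}[w](x)=\sup_{\Omega}|w-w_{j}|
+|\partial_{h_{n}}w(x)-\xi_{j}|\\
+\max_{l}|\Delta_{h_{n},l}w(x)-\langle M_{j}l,l\rangle|+|x-x_{j}|.
\end{multline*}
Since $\cK$ is equicontinuous, we can choose
$\rho_{n}\in(0,h_{n}^{2}]$ such that $|w(x)-w(\tilde x)|\le h_{n}^{3}$
for $w\in\cK$ and $|x-\tilde x|\le\sqrt d\,\rho_{n}$. Consider the
cubes $Q=x_{Q}+\rho_{n}[0,1)^{d}$, $x_{Q}\in\rho_{n}\bZ^{d}$, that meet
$C$. They lie in $\Omega^{h_{n}}$, and
\begin{equation}\label{slow}
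|\omega^{n}[w](x)-\omega^{n}[w](x_{Q})|\le Nh_{n}\quad
\text{for }x\in Q,\ w\in\cK.
\end{equation}
Here and in the rest of the proof, $N$ is independent of $n$ and $w$.
On each of these cubes set
$$
\psi_{n}[w](x)=\rho_{n}^{2}\sum_{i,j}
a_{ij}\big(\omega^{n}[w](x_{Q})\big)\,
\phi_{ij}\big((x-x_{Q})/\rho_{n}\big),
$$
and set $\psi_{n}[w]=0$ elsewhere. Then
$\psi_{n}[w]\in C_{0}^{\infty}(\Omega)$ and
\begin{equation}\label{psi}
|D^{2}\psi_{n}[w]|\le N,\qquad
|\psi_{n}[w]|\le Nh_{n}^{4},\qquad
|\Delta_{h_{n},l}\psi_{n}[w]|\le Nh_{n}^{2}.
\end{equation}
The map $w\mapsto\psi_{n}[w]$ is continuous from $C(\bar\Omega)$ to
$C^{2}(\bar\Omega)$. Hence \eqref{adm} with
\begin{equation}\label{qn}
q_{n}(w,u,x)=n\,\cH\big(w,u',u''-D^{2}\psi_{n}[w](x),x\big)
\end{equation}
in place of $q$ defines an admissible function $\cH_{n}$.

{\em Step 3. Identification of the limit.} Let $v_{n}\in S(\cH_{n})$
converge uniformly to $v$. We are free to pass to subsequences. Put
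$$
\Xi_{n}=D^{2}\psi_{n}[v_{n}],\qquad z_{n}=v_{n}-v-\psi_{n}[v_{n}].
$$
By Remark \ref{use}, Lemma \ref{key} applies to $\pm z_{n}$. The
equation $\cH_{n}[v_{n}]=0$ reads
\begin{equation}\label{eqn}
\Hu[v_{n}]\exp\big(2n\,\cH(v_{n},v_{n}',D^{2}v+D^{2}z_{n},x)\big)
=\Hd[v_{n}].
\end{equation}

Fix a point $x$ at which \eqref{conv} and all the equations \eqref{eqn}
hold. Put $V=D^{2}v(x)$. We omit the arguments $v,v'(x),x$ of $\cH$ and
$\Hu$. We claim that
\begin{equation}\label{claim}
\begin{gathered}
\text{if }\cH(V)\ge0\text{ and }\Hu(V)>0,\text{ then, for all small }
\tau>0,\\
\cH(V+M)\le0\quad\text{for }M\in L_{\tau}(x).
\end{gathered}
\end{equation}
Take $\tau\le\min_{j}\eta_{j}/\sqrt d$ so small that
$\Hu(V-\tau I)>0$. Let $M\in L_{\tau}(x)$. Pass to a subsequence along
which $D^{2}z_{n}(x)\to M$, $m_{n}(x)>-\tau$, and $\Xi_{n}(x)$ converges
to some $\Xi$. We first check that
\begin{equation}\label{positive}
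\Hu(V-\tau I+\Xi)>0.
\end{equation}

This is clear if $\Xi=0$. Otherwise, along a further subsequence, $x$
lies in a slab of a cube $Q$ on which $\psi_{n}[v_{n}]$ is a nonzero
multiple of a rescaled $\phi_{ij}$, with $j$ independent of $n$. Since
these cubes meet $C$ and shrink, $x\in C$. By \eqref{waves},
$\dist(\Xi,\Sigma_{j})\le r_{j}$. By \eqref{slow},
$\limsup\omega^{n}_{j}[v_{n}](x)\le1$. In particular,
$$
\sup_{\Omega}|v-w_{j}|+|v'(x)-\xi_{j}|+|x-x_{j}|\le\eta_{j}.
$$
Also, by \eqref{conv} and \eqref{psi}, for every $l$,
$$
\langle Vl,l\rangle-\tau\le
\limsup_{n\to\infty}\Delta_{h_{n},l}v_{n}(x)\le
\langle M_{j}l,l\rangle+\eta_{j}.
$$
Thus $V\le M_{j}+2\eta_{j}I$. Since $\cH(V)\ge0$, property ($\beta$)
gives $|V-M_{j}|\le r_{j}$. Therefore $V-\tau I+\Xi$ lies within
distance $3r_{j}$ of $M_{j}+\Sigma_{j}$, and ($\alpha$) gives
\eqref{positive}.

Along our subsequence $D^{2}v_{n}(x)\to V+M+\Xi\ge V-\tau I+\Xi$. So
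$\Hu[v_{n}](x)$ has a positive limit, while $\Hd[v_{n}](x)$ stays
bounded. The exponent in \eqref{eqn} is then bounded from above.
Dividing it by $2n$, we get $\cH(V+M)\le0$ in the limit. This proves
\eqref{claim}.

The same argument applies to $-z_{n}$ with the inequalities reversed.
It shows that, if $\cH(V)\le0$ and $\Hd(V)>0$, then $\cH(V-M)\ge0$ for
all small $\tau$ and all $M$ in the set $L_{\tau}(x)$ built from
$-z_{n}$.

Suppose now that $\cH[v]>0$ on a set of positive measure. By (a),
\eqref{claim}, and Lemma \ref{key}(i), at almost every point of this
set $\cH(V-\tau I)\le0$ for all small $\tau$. This is a contradiction.
Symmetrically, $\cH[v]\ge0$ almost everywhere. Hence $v\in S(\cH)$.

{\em Step 4. Proof of \eqref{gain}.} Let
$$
E=\{x\in C:\ (v,v'(x),D^{2}v(x),x)\in Y\}.
$$
Since $\cH[v]=0$, the choice of $C$ and $R$ shows that
$|E|\ge|\{\varrho[v]\ge\varepsilon\}|-\varepsilon$. On $E$ we have
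$\cH(V)=0$, $\Hu(V)>0$, $\Hd(V)>0$, and $D_{u''}\cH(V)>0$. By Step 3,
Lemma \ref{key}(ii) applies to $z_{n}$ with $\Phi(M)=\cH(V+M)$ and to
$-z_{n}$ with $\Phi(M)=-\cH(V-M)$. Therefore
\begin{equation}\label{rigid}
D^{2}z_{n}\to0,\qquad\max_{l}|\Delta_{h_{n},l}z_{n}|\to0\quad
\text{in measure on }E.
\end{equation}
By \eqref{conv}, \eqref{psi}, and \eqref{rigid}, in measure on $E$,
$$
\omega^{n}_{j}[v_{n}](x)\to
\eta_{j}^{-1}\mathrm d\big((v,v'(x),D^{2}v(x),x),y_{j}\big).
$$
For each $x\in E$, at least one of these limits is less than $1/2$.
Let $D_{n}$ be the union of the cubes $Q$ with
$\min_{j}\omega^{n}_{j}[v_{n}](x_{Q})\le1/2$. In view of \eqref{slow},
$|E\setminus D_{n}|\to0$. By \eqref{waves} and \eqref{half},
$(|\Xi_{n}|)_{Q}\ge\sigma/8$ for each $Q\subset D_{n}$.

Let $I_{n}$ be the function equal to $(1_{E})_{Q}$ on every cube $Q$ of
the grid. Then $I_{n}\to1_{E}$ in $L_{1}$. Since the $\Xi_{n}$ are
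uniformly bounded,
$$
\int_{E}|\Xi_{n}|\,dx=\int I_{n}|\Xi_{n}|\,dx+o(1)\ge
\frac{\sigma}{8}\int_{D_{n}}I_{n}\,dx+o(1)=\frac{\sigma}{8}|E|+o(1).
$$
Finally, $D^{2}v_{n}-D^{2}v-\Xi_{n}=D^{2}z_{n}$ tends to zero in
$L_{1}(E)$, by \eqref{rigid} and its boundedness in $L_{p}(E)$. This
proves \eqref{gain}.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec5}

Choose a positive continuous function $\zeta$ on $\Omega$ such that
$$
\cI(v):=\|\zeta D^{2}v\|_{L_{p}(\Omega)}\le1\quad
\text{for all }v\in\cK.
$$
If $v_{n}\to v$ in $\cK$, then $\zeta D^{2}v_{n}\to\zeta D^{2}v$ weakly
in $L_{p}(\Omega)$. In particular, $\cI$ is lower semicontinuous on
$\cK$.

For each integer $k\ge2$ we use Lemma \ref{osc} with
$\varepsilon=1/k$ and a set $\Omega'$ depending only on $k$. By
\eqref{gain} and Section \ref{sec7}, (C), there is
$\gamma_{k}\in(0,1/k]$, {\em independent of $\cH$}, such that in the
situation of that lemma
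\begin{equation}\label{jump}
|\{\varrho[v]\ge1/k\}|\ge2/k\quad\text{implies}\quad
\liminf_{n\to\infty}\cI(v_{n})\ge\cI(v)+\gamma_{k}.
\end{equation}

We construct relatively open sets
$\cK=O_{2}\supset O_{3}\supset\dots$, each of which contains $S(\cH)$
for some admissible $\cH$. Given $O_{k}$, put
$$
\mu_{k}=\sup\Big\{\min_{S(\cH)}\cI:\ \cH\text{ is admissible and }
S(\cH)\subset O_{k}\Big\}.
$$
The minima exist by Lemma \ref{solve}. Choose an admissible
$\cH^{(k)}$ with $S(\cH^{(k)})\subset O_{k}$ and
$\cI>\mu_{k}-\gamma_{k}$ on $S(\cH^{(k)})$. This set is compact and
$\cI$ is lower semicontinuous. So there is a relatively open $O_{k+1}$
such that
\begin{equation}\label{nested}
S(\cH^{(k)})\subset O_{k+1}\subset\bar O_{k+1}\subset
O_{k}\cap\{\cI>\mu_{k}-\gamma_{k}\}.
\end{equation}
The numbers $\mu_{k}\in[0,1]$ decrease to a limit $\mu$.

Fix $k$ and let $\cH_{n}$ be the sequence that Lemma \ref{osc} provides
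for $\cH^{(k)}$. Let $v_{n}$ minimize $\cI$ on $S(\cH_{n})$. That lemma
and the compactness of $\cK$ show that $S(\cH_{n})\subset O_{k}$ for
all large $n$. Hence $\cI(v_{n})\le\mu_{k}$ for these $n$. A
subsequence of $v_{n}$ converges to some $v^{k}\in S(\cH^{(k)})$, and
$$
\mu_{k}-\gamma_{k}<\cI(v^{k})\le
\liminf_{n\to\infty}\cI(v_{n})\le\mu_{k}.
$$
By \eqref{jump}, this forces $|\{\varrho[v^{k}]\ge1/k\}|<2/k$.

Thus $\varrho[v^{k}]\to0$ in measure and $\cI(v^{k})\to\mu$ as
$k\to\infty$. Along a subsequence, $v^{k}$ converges uniformly to some
$v\in\cK$. By \eqref{nested}, $v\in\bar O_{k+1}$ for every $k$, and
hence
$$
\cI(v)\ge\mu=\lim_{k\to\infty}\cI(v^{k}).
$$
By uniform convexity, $\zeta D^{2}v^{k}\to\zeta D^{2}v$ strongly in
$L_{p}(\Omega)$ along this subsequence. Since $\varrho$ is Lipschitz in
$u$, we conclude that $\varrho[v]=0$ almost everywhere. This means that
$H[v]=0$, and $v\in\cB_{0}$ by \eqref{strict}. \qed

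\section{Proof of Theorems \ref{th1} and \ref{th2} and of Corollary
\ref{cor}}\label{sec6}

We rely on the following known result for uniformly elliptic equations.
Case (I) is a particular case of Theorems 1.1 and 1.2 of \cite{Kr17},
combined with the Aleksandrov estimate. Case (II) is a particular case
of Theorems 1.1, 1.2, and 2.1 of \cite{Kr20}. From here until the proof
of Corollary \ref{cor}, the operators $\cM^{\pm}$ correspond to the
ellipticity constant $\delta/2$, except in \eqref{F0}.

\begin{theorem}[Krylov]\label{known}
Consider one of the two cases:

{\rm(I)} $p,\Omega,b,g$ are as in Theorem \ref{th1};

{\rm(II)} $\Omega,b,g$ are as in Theorem \ref{th2} and
$p\in(d_{0},d)$, for a suitable
$d_{0}=d_{0}(d,\delta,\|b\|_{L_{d}(\Omega)})\in(d/2,d)$.

\noindent
There is $\theta_{0}>0$, depending only on $d,p,\delta$ and,
respectively, on $\Omega$ or $\|b\|_{L_{d}(\Omega)}$, with the
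following property. Let $\tilde F(u'',x)$ be $\delta/2$-elliptic and
satisfy Assumption \ref{asF} with $\delta/2$ and $\theta_{0}$ in place
of $\delta$ and $\theta$. Let $s,c$ be measurable, $|s|\le1$,
$0\le c\le K_{0}$, and let $f\in L_{p}(\Omega)$. Then the problem
\begin{equation}\label{model}
\tilde F[v]+sb|Dv|-cv=f,\qquad v=g\ \text{ on }\partial\Omega
\end{equation}
has a unique solution $v\in\cW$. In case {\rm(I)} it satisfies
\eqref{est} with $f$ in place of $\bar G$. In case {\rm(II)}, for every
open $\Omega'\Subset\Omega$,
$$
\sup_{\Omega}|v|\le N\|f\|_{L_{p}(\Omega)}+\sup_{\partial\Omega}|g|,
\quad
\|v\|_{W^{2}_{p}(\Omega')}\le
N'\big(\|f\|_{L_{p}(\Omega)}+\sup_{\partial\Omega}|g|+t_{0}\big).
$$
The constants depend on $\tilde F$ only through $R_{0}$, and they do
not depend on $s,c,f$. In both cases \eqref{abp} holds, and it remains
true with $\cM^{+}[w]+b1_{\Omega}|Dw|$ in place of $\cM^{+}[w]$.
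\end{theorem}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Take $\theta=\min(\theta_{0},\delta)/4$.

{\em Step 1. An elliptic replacement for $F$.} Fix a countable dense
subset of $\{X\in\bS:|X|>t_{0}\}$. Almost every $x$ is a Lebesgue point
of $F(X,\cdot)$ for all $X$ in this subset. For such $x$, the functions
$\bar F_{x,r}$ converge along a sequence $r\to0$ to a $\delta$-elliptic
function $\bar F_{x}$ with $\bar F_{x}(0)=0$. By \eqref{vmo} and
continuity, $|F(X,x)-\bar F_{x}(X)|\le\theta|X|$ for $|X|>t_{0}$.

With $\cM^{+}$ corresponding to $\delta$, define
\begin{equation}\label{F0}
F_{0}(M,x)=\min\Big\{\cM^{+}(M),\ \inf_{|X|>t_{0}}
\big(F(X,x)+\theta|X|+\cM^{+}(M-X)\big)\Big\}.
\end{equation}
This function is measurable in $x$, and $F_{0}(\cdot,x)\ge\bar F_{x}$.
Being a finite infimum of $\delta$-elliptic functions, it is
$\delta$-elliptic. It follows that $F_{0}(0,x)=0$ and
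\begin{equation}\label{close}
|F_{0}(M,x)-F(M,x)|\le\theta|M|\quad\text{for }|M|>t_{0}.
\end{equation}
For $|M|\le t_{0}$ the left-hand side is at most
$(K_{F}+\sqrt d/\delta)t_{0}$. Put
$\bar G_{1}=\bar G+(K_{F}+\sqrt d/\delta)t_{0}$ and
$$
F_{\pm}(u,x)=F_{0}(u'',x)\pm\big(2\theta|u''|+b(x)[u']
+K_{0}(u'_{0})^{\mp}+\bar G_{1}(x)\big).
$$
The functions $F_{0}$ and $F_{\pm}$ are $\delta/2$-elliptic. By
Assumption \ref{asH}, $H\ge0$ where $F_{-}>0$ and $H\le0$ where
$F_{+}<0$. We will apply Theorem \ref{th3} with $\delta/2$ in place of
$\delta$. Assumption \ref{asABP} is part of Theorem \ref{known}.

{\em Step 2. Verification of Assumption \ref{asB}.} By \eqref{close},
for every measurable $s$ with $|s|\le1$ the function
$$
\tilde F(u'',x)=F_{0}(u'',x)+2\theta s(x)|u''|
$$
is $\delta/2$-elliptic and satisfies \eqref{vmo} with
$4\theta\le\theta_{0}$ in place of $\theta$. The case $s=0$ of Theorem
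\ref{known} gives Assumption \ref{asB}(i).

Let $v\in\cB_{\lambda}$. By the definition of $F_{\pm}$, there are
measurable $s$ and $c$ with $|s|\le1$ and $0\le c\le K_{0}$ such that
$$
F_{0}[v]+s\big(2\theta|D^{2}v|+b|Dv|+\bar G_{1}+\lambda\big)-cv=0.
$$
This equation has the form \eqref{model} with
$|f|\le\bar G_{1}+\lambda$. Hence $v$ obeys the estimates of Theorem
\ref{known}. In case (I), $\cB_{\lambda}$ is therefore bounded in
$W^{2}_{p}(\Omega)\subset C^{1}(\bar\Omega)$, and Assumption
\ref{asB}(ii) follows. Moreover, the elements of $\cB_{0}$ satisfy
\eqref{est}. Theorem \ref{th3} now gives Theorem \ref{th1}.

In case (II), $\cB_{\lambda}$ is bounded in $C(\bar\Omega)$, by $N_{0}$
say, and in $W^{2}_{p,\loc}(\Omega)$. For measurable
$\Gamma\subset\Omega'$,
$$
\|b\,Dv\|_{L_{p}(\Gamma)}\le
\|b\|_{L_{d}(\Gamma)}\|Dv\|_{L_{pd/(d-p)}(\Omega')}.
$$
Together with the Sobolev embedding, this gives the required uniform
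integrability. Interior equicontinuity also follows from the embedding
theorem.

It remains to prove equicontinuity at the boundary. Put
$\bar G_{2}=\bar G_{1}+\lambda+K_{0}N_{0}$. By Theorem \ref{known}
there are $v_{\pm}\in\cW$ with
$$
\cM^{+}[v_{\pm}]+b|Dv_{\pm}|=-\bar G_{2},\qquad
v_{\pm}=\pm g\ \text{ on }\partial\Omega.
$$
Every $v\in\cB_{\lambda}$ satisfies
$\cM^{+}[\pm v]+b|Dv|\ge-\bar G_{2}$. The last assertion of Theorem
\ref{known}, applied to $\pm v-v_{\pm}$, yields $-v_{-}\le v\le v_{+}$.
Both bounds are continuous in $\bar\Omega$ and equal $g$ on
$\partial\Omega$. So $\cB_{\lambda}$ is equicontinuous in $\bar\Omega$,
and Theorem \ref{th3} gives Theorem \ref{th2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Denote the lower and the upper bounds in \eqref{pucci} by $F_{-}$ and
$F_{+}$. Any measurable function lying between $F_{-}[v]$ and
$F_{+}[v]$ can be written as
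\begin{equation}\label{linear}
a^{ij}D_{ij}v+b^{i}D_{i}v-cv+f
\end{equation}
with measurable $a\in\bS_{\delta}$, $|(b^{i})|\le K_{0}$,
$0\le c\le K_{0}$, and $|f|\le\bar G$.

(i) For $d=2$, the Dirichlet problem for the linear equation with
left-hand side \eqref{linear} is solvable in $W^{2}_{2}(\Omega)$. The
norm of the solution is at most
$N(\delta,K_{0},\Omega)(\|f\|_{L_{2}}+\|g\|_{W^{2}_{2}})$; see
\cite{Ta66}. By the Aleksandrov maximum principle, the solution is
unique in $\cW$ with $p=2$. Each $v\in\cB_{\lambda}$ solves such an
equation with $|f|\le\bar G+\lambda$. So $\cB_{\lambda}$ is bounded in
$W^{2}_{2}(\Omega)$, and Theorem \ref{th3} applies with $p=2$ and
$F_{0}=\tr u''$.

(ii) Since $\cP\ge\cM^{+}$, the function $\max(H,\cP-K)$ satisfies
Assumption \ref{asH} with $F=\cP$, any $\theta$, and $\bar G+K$ in
place of $\bar G$. Theorem \ref{th1}, used with the ellipticity
constant of $\cP$, gives a solution $v\in W^{2}_{p}(\Omega)$ of
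\eqref{cutoff}. Write $H[v]$ in the form \eqref{linear}. Then $v$ also
solves \eqref{cutoff} with $H$ replaced by this linear operator. By
Theorem 1.4 of \cite{Kr17}, the latter equation has a solution with
the same boundary data for which
$\dist(\cdot,\partial\Omega)|D^{2}v|$ is bounded. By the Aleksandrov
maximum principle, the two solutions coincide.
\end{proof}

\section{Appendix}\label{sec7}

We recall three standard facts in the form in which they were used.

\smallskip
(A) {\em Young measures\/} (see \cite{Mu99}). Let $Z_{n}$ be bounded in
$L_{1,\loc}(\Omega;\bR^{k})$. There are a subsequence and a measurable
family of probability measures $\nu_{x}$ such that
$\Psi(Z_{n})\to\int\Psi\,d\nu_{x}$ weakly$^{*}$ in $L_{\infty}(\Omega)$
for every bounded continuous $\Psi$.

If $B$ is an open ball, then $\nu_{x}(B)=0$ for almost all $x$ in the
set where $Z_{n}(x)\notin B$ for all $n\ge n_{0}$. Letting $B$ run
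through a countable base, we see that for almost every $x$ the support
of $\nu_{x}$ consists of limit points of $Z_{n}(x)$.

If $A$ is closed and $\nu_{x}(A)=1$ for almost all $x\in E$, then
$\dist(Z_{n},A)\to0$ in measure on $E$. To see this, take
$\Psi=\min(1,\dist(\cdot,A))$.

\smallskip
(B) {\em The Scorza Dragoni theorem.} Let $X$ be a locally compact
separable metric space, and let $\Phi$ be a Carath\'eodory function on
$X\times\Omega'$. There are compact sets $C\subset\Omega'$, with
$|\Omega'\setminus C|$ arbitrarily small, such that $\Phi$ is
continuous on $X\times C$. This is Lusin's theorem for the map
$x\mapsto\Phi(\cdot,x)$. Its values lie in $C(X)$, which is separable
and metrizable in the topology of locally uniform convergence.

\smallskip
(C) {\em Uniform convexity.} Let $\|\cdot\|$ be the norm of
$L_{p}(\Omega;\bS)$, $1<p<\infty$. For every $s>0$ there is $\gamma>0$
with the following property. If $X_{n}\to X$ weakly, $\|X_{n}\|\le1$,
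and $\liminf\|X_{n}-X\|\ge s$, then
$\liminf\|X_{n}\|\ge\|X\|+\gamma$.

Indeed, we may assume that $\|X_{n}\|\to c$. Then $\|X\|\le c$ and
$s/2\le c\le1$. The space is uniformly convex, so
$\limsup\|(X_{n}+X)/2\|\le(1-\gamma')c$, where $\gamma'>0$ depends only
on $d$, $p$, and $s$. Since $(X_{n}+X)/2\to X$ weakly,
$\|X\|\le c-\gamma's/2$.

\end{document}
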